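\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\kfr}{\mathfrak k}
\newcommand{\pfr}{\mathfrak p}
\newcommand{\nfr}{\mathfrak n}
\newcommand{\lfr}{\mathfrak l}
\newcommand{\f}{\mathfrak f_4}
\newcommand{\s}{\mathfrak{sl}_2}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\one}{\mathbf 1}
\newcommand{\boxt}{\boxtimes}

\title[A short proof of the correspondence for
$\mathrm{PGL}_2\times F_4$]{A short proof of the split theta
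correspondence for
\texorpdfstring{$\mathrm{PGL}_2\times F_4$}{PGL2 x F4}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the dual pair $\mathrm{PGL}_2(\R)\times F_{4(4)}$ in the split
adjoint group of type $E_7$.  Savin showed that the theta lift of an
irreducible module $\sigma$ for $\mathrm{PGL}_2(\R)$ has one irreducible
quotient, unless $\sigma=S^4(\C^2)$, when it has two.  We give a shorter
proof.  The lifts of compact types are obtained from the Pl\"ucker
relations and the vector invariants of $\mathrm{SO}_6$.  The exceptional
fibre is constructed by restricting a spherical vector to a Levi
subgroup, and one trace on the Albert algebra shows that there is no
other.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the dual pair
\[
        H\times F=\mathrm{PGL}_2(\R)\times F_{4(4)}\subset G,
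\]
where $G$ is the group of real points of the split adjoint group of type
$E_7$.  Let $\Pi$ be the Harish--Chandra module of the spherical minimal
representation of $G$.  We let $O(2)$ and
$K_F=\mathrm{Sp}(3)\times\mathrm{SU}(2)$ act through the maximal compact
subgroups of $H$ and $F$, which they cover twice.  By $H$-modules and
$F$-modules we mean $(\s,O(2))$-modules and $(\f,K_F)$-modules on which
the kernels of these coverings act trivially.  As in \cite{BLS}, the big
theta lift of an irreducible admissible $H$-module $\sigma$ is the
$F$-module
\[
             \Theta(\sigma)=(\Pi\otimes\sigma^\vee)_{(\s,O(2))}.
\]

The $O(2)$-types of $H$-modules are $\one$, $\det$, and the
two-dimensional types $\tau_{2k}$ with weights $\pm2k$, $k\geq1$.  An
irreducible $\sigma$ is multiplicity free.  Either it contains exactly
one of $\one$ and $\det$, or it is the discrete series module $D_{2k}$
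with minimal type $\tau_{2k}$.  On the other side we need the
$K_F$-types
\[
 T_k=V_{\mathrm{Sp}(3)}(k\varpi_2)\boxt\one\quad(k\geq0),\qquad
 Q=V_{\mathrm{Sp}(3)}(\varpi_1)\boxt\C^2 .
\]
Let $\Pi_6$ be the spherical minimal module of $E_{6(6)}$.  The involution
$\iota$ of $E_{6(6)}$ with fixed group $F$ acts on $\Pi_6$, normalized to
fix the spherical vector.  Its eigenspaces $\Pi_6^\pm$ are $F$-modules.
Finally, let $\mathfrak q$ be the $\theta$-stable parabolic subalgebra of
$\f$ defined by the weight $\varpi_2$ of $\mathrm{Sp}(3)$.  (This weight
is called $e_1$ in \cite{Savin}.)

\begin{theorem}[Savin \cite{Savin}]\label{thm:main}
Let $\sigma$ be an irreducible admissible $H$-module.
\begin{enumerate}
\item Suppose that $\one$ occurs in $\sigma$.  For
$\sigma\not\simeq S^4(\C^2)$, the irreducible quotient of
$\Theta(\sigma)$ exists, is unique, and is spherical.  The maximal
semisimple quotient of $\Theta(S^4(\C^2))$ is $\Pi_6^+\oplus\Pi_6^-$.
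Both summands are irreducible, the first is spherical, and $T_1$ is the
minimal $K_F$-type of the second.
\item If $\det$ occurs in $\sigma$, then $\Theta(\sigma)$ has a unique
irreducible quotient, and $Q$ occurs in it once.
\item For $k\geq1$, the module $\Theta(D_{2k})$ has a unique irreducible
quotient, and $T_k$ occurs in it once.
\item The quotient in \textup{(3)} is $A_{\mathfrak q}((k-6)\varpi_2)$.
\end{enumerate}
\end{theorem}

We keep the plan of \cite{Savin}, which is to compute lifts of compact
types in the Pl\"ucker ring $R=\gr\Pi$ and to compare them by a see--saw.
This is the ping--pong of \cite{SavinPingPong}, whose $p$-adic forerunner
is \cite{GanSavin}.  The steps of the plan are simplified as follows.

Section~\ref{sec:groups} realizes $R$ as the ring of $\SL_4$-invariants
of eight vectors in $\C^4$.  Section~\ref{sec:forward} finds a spanning
set for $R/\pfr_FR$.  An upper bound is all that the argument requires,
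so we do not determine this ring, nor its nilradical, nor the lifts to
$E_{6(2)}$.

Section~\ref{sec:reverse} rests on the observation that the highest
vectors of all the types $T_k$ form a polynomial ring in four variables.
The variables are inner products of three vectors in
$\Lambda^2\C^4=\C^6$.  This replaces the Littlewood restriction rules,
the factoriality of $R$, and the description of $R^{K_F}$ from
\cite{LS}, all used in \cite{Savin}.  Section~\ref{sec:pingpong} carries
out the ping--pong, with no need for finite length.

Section~\ref{sec:exceptional} treats the exceptional fibre.  In
\cite{Savin} it is constructed from a constant term of the automorphic
minimal representation, after a separate study of $\Pi_6|_F$.  Here it
comes from restricting functions on $G$ to $E_{6(6)}$, and the facts
about $\Pi_6|_F$ are consequences of Sections~\ref{sec:forward}
and~\ref{sec:reverse}.  To exclude further exceptions, \cite{Savin}
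combines a Capelli identity with a quartic covariant built from
projectors on $\Sym^2T_1$.  We use the quartic $\tr(X^4L_Y)$ on the
Albert algebra instead.  It shows that an exceptional Casimir eigenvalue
must satisfy one fixed linear equation, and the Capelli identity is not
needed.

Section~\ref{sec:discrete} deduces part~(4) from part~(3) and the unitary
decomposition of Frahm and Labriet \cite{FL}.  This step is the same as
in \cite{Savin}.

No result proved in \cite{Savin} is assumed, but several of its ideas
are reused: the specializations of the Pl\"ucker relation in
Section~\ref{sec:forward}, the square-zero quotient and the appeal to
unitarity in Section~\ref{sec:fibre}, and the role of degree four and the
test vector $\xi$ in Section~\ref{sec:unique}.  The $p$-adic form of the
theorem is due to Karasiewicz and Savin \cite{KS}.

\section{The groups and the graded module}\label{sec:groups}

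\subsection{The compact model}

Lie algebras are complexified throughout.  Let $J$ be the Albert algebra
and $J_0$ its subspace of trace zero.  Then $\f=\operatorname{Der}J$, and
under $H\times F$
\begin{equation}\label{eq:e7}
                 \g=\s\oplus\f\oplus(\s\otimes J_0).
\end{equation}
We use the same coordinates for the dual pair as \cite[\S2]{Savin}.  The
Cartan decomposition of $\g$ has $\kfr=\mathfrak{sl}(U)$ and
$\pfr=\Lambda^4U$, where $U=V\oplus W$ is the sum of the standard
representations of $\mathrm{Sp}(3)$ and $\mathrm{SU}(2)$.  The circle
$SO(2)$ has weights $2,0,-2$ on the three summands
\[
 A=\Lambda^4V,\qquad B=\Lambda^3V\otimes W,\qquad
 C=\Lambda^2V\otimes\Lambda^2W
\]
of $\pfr$.  As $K_F$-modules,
\[
 J_0\simeq T_1\oplus Q,\qquad A\simeq C\simeq T_0\oplus T_1,\qquad
 B=P\oplus Q,
\]
where $P=\Lambda^3_0V\otimes W$ is the noncompact part $\pfr_F$ of $\f$.
The reflection $r=\operatorname{diag}(-1,1)\in O(2)$ exchanges $A$ and
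$C$.  It negates $\mathfrak{so}_2$, so by \eqref{eq:e7} it acts by $1$ on
$P$ and by $-1$ on $Q\subset\mathfrak{so}_2\otimes J_0$.

Choose symplectic bases $e_1,e_2,e_3,f_1,f_2,f_3$ of $V$ and $x,y$ of
$W$.  Highest vectors refer to the flags defined by $e_1,e_2,e_3$ and by
$x$.  Put
\[
 a=\textstyle\sum_ie_i\wedge f_i,\qquad b=e_1\wedge e_2,\qquad
 c=x\wedge y,
\]
and define five elements of $\pfr$:
\[
 z_+=a\wedge a,\quad z_-=a\wedge c,\quad u_+=a\wedge b,\quad
 u_-=b\wedge c,\quad q=a\wedge e_1\wedge x.
\]
The vectors $z_\pm$ span $\pfr^{K_F}$, which is the noncompact part of
$\s$.  The vectors $u_\pm$ span the highest vectors of type $T_1$ in
$\pfr$, and $q$ is the highest vector of $Q=(a\wedge V)\otimes W$.  Each
of the pairs $z_\pm$, $u_\pm$ spans a copy of $\tau_2$, and $q$ spans a
copy of $\det$.

\subsection{The Pl\"ucker ring}

Let $K$ be the maximal compact subgroup of $G$ and $v_0\in\Pi$ the
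$K$-fixed vector.  Filter $\Pi$ by $\Pi_{\leq n}=U_n(\g)v_0$.  The
$\Sym(\pfr)$-module $R=\gr\Pi$ is the coordinate ring of the cone over
$\mathrm{Gr}(4,8)$; see \cite{BK} and \cite[\S4]{LS}.  We identify $\Pi$
with $R=\bigoplus_nR_n$ as a $K$-module.  Then $X\in\pfr=R_1$ acts on
$R_n$ as multiplication by $X$, up to terms in $\Pi_{\leq n}$.

Write $[s_1s_2s_3s_4]$ for $s_1\wedge s_2\wedge s_3\wedge s_4\in R_1$.
For $s_i,t_j\in U$ we have the Pl\"ucker relation
\begin{equation}\label{eq:pluecker}
 \sum_{i=1}^5(-1)^i\,[s_1s_2s_3t_i]\,
          [t_1\cdots\widehat{t_i}\cdots t_5]=0.
\end{equation}

\subsection{Vector invariants}

Let $\mathcal S=\Sym(U\otimes\C^4)$.  Regard $e_i,f_i,x,y$ as eight
generic vectors in $\C^4$, whose entries are the variables of
$\mathcal S$.  Then $a,b,c$ become bivectors, with entries in
$\mathcal S$.  We use three facts of classical invariant theory
\cite{Weyl,Howe}.

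\begin{enumerate}
\item[(I1)] $R=\mathcal S^{\SL_4}$, with $[s_1s_2s_3s_4]$ equal to the
determinant of the four vectors.

\item[(I2)] The highest vectors in $\mathcal S$ of type
$V_{\mathrm{Sp}(3)}(\lambda)\boxt\Sym^mW$ are spanned by products of a
polynomial in the entries of $a$ and $c$, an element of
$\Delta_\lambda$, and a form of degree $m$ in the entries of $x$.  Here
$\Delta_\lambda$ is the irreducible $\mathrm{GL}_4$-module of highest
weight $(\lambda_1,\lambda_2,\lambda_3,0)$ spanned by the products of
$\lambda_1-\lambda_2$ entries of $e_1$, $\lambda_2-\lambda_3$ entries of
$b$, and $\lambda_3$ entries of $e_1\wedge e_2\wedge e_3$.  (This is the
decomposition of polynomials into invariants and harmonics for the two
symplectic groups \cite[\S3.8]{Howe}.)

\item[(I3)] The group $\SL_4$ acts on $\Lambda^2\C^4$ as
$\mathrm{SO}_6$, the inner product being the wedge product.  The
invariants of fewer than six vectors are generated by their inner
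products.  Every constituent of $\Sym^d(\Lambda^2\C^4)$ is a space of
spherical harmonics; it is self-dual, of highest weight $(j,j,0,0)$ with
$j\leq d$.
\end{enumerate}

\section{Generators for the lifts of
\texorpdfstring{$O(2)$}{O(2)}-types}\label{sec:forward}

Put $\overline R=R/PR$.  Products of subspaces denote spans of products.

\begin{proposition}\label{prop:section}
In $\overline R$ we have
\[
            AQ=CQ=0,\qquad Q^3=0,\qquad AC\subset Q^2,
\]
and $Q^2$ is a quotient of $T_0\oplus T_1$.  Consequently $\overline R$
is spanned by $1$, $Q$, $Q^2$, and the spaces $A^k$ and $C^k$ for
$k\geq1$.
\end{proposition}

\begin{proof}
Let $\gamma:\Lambda^dV\to\Lambda^{d-2}V$ be contraction with the
symplectic form.  For $d=3$ it is onto, with kernel $\Lambda^3_0V$.  So
the image of $Q$ in $\overline R$ is spanned by elements $q_{v,w}$,
bilinear in $v\in V$ and $w\in W$, such that
$[v_1v_2v_3w]=q_{\gamma(v_1\wedge v_2\wedge v_3),w}$.

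In \eqref{eq:pluecker} take $s_3=t_5=w\in W$ and $t_1,\dots,t_4\in V$.
The fifth term vanishes.  The other four say that the bilinear map
$(v,v')\mapsto[s_1s_2wv]\,q_{v',w}$ kills the tensor
\[
 \sum_{i=1}^4(-1)^{i-1}\,t_i\otimes
   \gamma(t_1\wedge\cdots\widehat{t_i}\cdots\wedge t_4).
\]
On expanding $\gamma$, one sees that this is
$\gamma(t_1\wedge\dots\wedge t_4)$, written as a skew tensor.  Since
$\dim V=6$, the map $\gamma:\Lambda^4V\to\Lambda^2V$ is onto.  Hence
\begin{equation}\label{eq:switch}
 [s_1s_2wv]\,q_{v',w}=[s_1s_2wv']\,q_{v,w}
 \qquad(s_1,s_2\in U,\ v,v'\in V).
\end{equation}

First let $s_1\in V$, and let $s_2,w$ be a basis of $W$.  The left side
of \eqref{eq:switch} is then skew in $s_1,v$ and symmetric in $v,v'$, so
it is zero.  Thus $CQ=0$, and applying $r$ gives $AQ=0$.

Next let $(s_1,s_2,v,v')=(e_1,e_2,f_2,e_1)$.  This gives
$q_{e_1,w}^2=0$, and so $q_{v,w}^2=0$ for all $v$, by
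$\mathrm{Sp}(V)$-equivariance.  These squares span
$\Sym^2V\otimes\Sym^2W$, so $Q^2$ is a quotient of the complementary
summand $\Lambda^2V\otimes\Lambda^2W=T_0\oplus T_1$ of $\Sym^2Q$.  By
polarization $q_{v,w}q_{v',w}=0$.  A cubic monomial in the $q_{v,x}$ and
$q_{v,y}$ has two factors with the same second index, so $Q^3=0$.

Finally take $s_3=x$ and $t_5=y$ in \eqref{eq:pluecker}, with the other
vectors in $V$.  The fifth term is a general product from $AC$, and the
others lie in $B^2=Q^2$.  The last assertion follows, because $A$, $C$
and $Q$ generate $\overline R$ and each of them annihilates $Q^2$.
\end{proof}

\begin{lemma}\label{lem:Ak}
Every $K_F$-type in $A^k$ or $C^k$ is some $T_j$ with $j\leq k$.
\end{lemma}

\begin{proof}
As $C^k=rA^k$, it is enough to treat $A^k\subset R$.  Its elements are
$\SL_4$-invariants of degree $4k$ in $\Sym(V\otimes\C^4)$.  By (I2), if
one of them is a highest vector of weight $\lambda$, then
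$\Delta_\lambda^*$ occurs in $\Sym^d(\Lambda^2\C^4)$, where
$2d+|\lambda|=4k$.  By (I3), $\lambda=(j,j,0)$ with $j\leq d$.  Hence
$j\leq k$.
\end{proof}

Choose a graded $O(2)\times K_F$-stable complement $\mathcal F$ to $PR$
in $R=\Pi$.  A suffix $[\tau]$ will denote the $\tau$-isotypic part.

\begin{corollary}\label{cor:generators}
For every $O(2)$-type $\tau$ we have $\Pi[\tau]=U(\f)\mathcal F[\tau]$.
The $K_F$-types in $\mathcal F[\tau]$ are among
\[
 T_0,\dots,T_k\ \ \text{for }\tau=\tau_{2k},\qquad
 Q\ \ \text{for }\tau=\det,\qquad
 T_0,T_1\ \ \text{for }\tau=\one .
\]
Moreover $\mathcal F[\one]\subset\Pi_{\leq2}$.
\end{corollary}

\begin{proof}
We have $\Pi_{\leq n}\subset\mathcal F+P\,\Pi_{\leq n-1}+\Pi_{\leq n-1}$,
so $\Pi=U(\f)\mathcal F$ by induction on $n$.  Since $\f$ commutes with
$O(2)$, this equality passes to isotypic parts.  In
$\mathcal F\simeq\overline R$, the space $A^k+C^k$ has type $\tau_{2k}$,
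the space $Q$ has type $\det$, and $1$ and $Q^2$ have type $\one$.  Now
apply Proposition~\ref{prop:section} and Lemma~\ref{lem:Ak}.
\end{proof}

\section{The lifts of \texorpdfstring{$K_F$}{KF}-types}
\label{sec:reverse}

For a $K_F$-type $\kappa$, let $M(\kappa)$ be the space of highest
vectors of type $\kappa$ in $R=\Pi$.  It is an $H$-module.

\begin{proposition}\label{prop:covariants}
The elements $z_+,z_-,u_+,u_-$ of $R$ are algebraically independent, and
\[
 M(T_k)=\bigoplus_{i=0}^k\C[z_+,z_-]\,u_+^iu_-^{k-i},\qquad
 M(Q)=\C[z_+,z_-]\,q,\qquad M(\one\boxt\Sym^2W)=0.
\]
\end{proposition}

\begin{proof}
Let $\eta_1,\dots,\eta_4$ be the standard basis of $\C^4$.  Specialize
\[
 e_i=\eta_i,\quad f_1=p_1\eta_2+p_2\eta_3,\quad f_2=y=\eta_4,\quad
 f_3=p_3\eta_4,\quad x=p_4\eta_3 .
\]
Then $(z_+,z_-,u_+,u_-)=(2p_1p_3-2p_2,\ p_1p_4,\ p_3,\ p_4)$.  These four
polynomials in $p_1,\dots,p_4$ are algebraically independent.

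By (I1) and (I2), an element of $M(T_k)$ is an $\SL_4$-invariant
polynomial in the entries of $a,b,c$, homogeneous of degree $k$ in $b$.
As $\SL_4$ is reductive, it is obtained by substituting $a,b,c$ into an
invariant of three independent bivectors, with the same homogeneity.  By
(I3) it is a polynomial in the six inner products.  Two of these,
$b\wedge b$ and $c\wedge c$, vanish.  The other four are $z_\pm$ and
$u_\pm$, and the degree in $b$ is the degree in $u_\pm$.  Conversely,
every such polynomial lies in $M(T_k)$.

For the other two types, note that every $\SL_4$-equivariant polynomial
map
\[
       \Lambda^2\C^4\times\Lambda^2\C^4\longrightarrow(\Sym^2\C^4)^*
\]
is zero.  Indeed, a generic pair of bivectors spans a plane conjugate to
the span of $\eta_1\wedge\eta_2$ and $\eta_3\wedge\eta_4$.  So it is
fixed by a conjugate of $\SL_2\times\SL_2$, and this group fixes no
nonzero vector in the target.

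An element of $M(\one\boxt\Sym^2W)$ comes from an invariant of $a,c,x$
that is quadratic in $x$, and therefore vanishes.  An element of $M(Q)$
comes from an invariant of $a,c,e_1,x$ that is bilinear in $e_1,x$.  Its
symmetric part vanishes for the same reason.  Its skew part is an
invariant of the three bivectors $a$, $c$, $e_1\wedge x$, linear in the
last.  Since $c\wedge e_1\wedge x=0$, (I3) makes it an element of
$\C[z_+,z_-]\,q$.
\end{proof}

\begin{corollary}\label{cor:induced}
As $H$-modules, $M(\kappa)\simeq U(\s)\otimes_{U(\mathfrak{so}_2)}E$,
where $E=\Sym^k\tau_2$ for $\kappa=T_k$ and $E=\det$ for $\kappa=Q$.
\end{corollary}

\begin{proof}
Realize $E$ as the span of the $u_+^iu_-^{k-i}$, or as $\C q$.  The
action of $U(\s)$ gives a filtered map from the induced module to
$M(\kappa)$.  By PBW, its graded map is the multiplication
$\C[z_+,z_-]\otimes E\to M(\kappa)$.  This is bijective by
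Proposition~\ref{prop:covariants}, $R$ being a domain.
\end{proof}

\section{See--saw and ping--pong}\label{sec:pingpong}

Fix an irreducible admissible $H$-module $\sigma$.  For every $F$-module
$\pi$, the definition of $\Theta(\sigma)$ and the admissibility of
$\sigma$ give
\begin{equation}\label{eq:adjunction}
 \Hom_F(\Theta(\sigma),\pi)=\Hom_{H\times F}(\Pi,\sigma\boxt\pi).
\end{equation}
The same holds with $K_F$ in place of $F$, so that
$\Hom_{K_F}(\Theta(\sigma),\kappa)=\Hom_H(M(\kappa),\sigma)$.  By
Corollary~\ref{cor:induced}, the multiplicities of $T_k$ and $Q$ in
$\Theta(\sigma)$ are
\begin{equation}\label{eq:mult}
 \begin{aligned}
 {}[\Theta(\sigma):T_k]&=\dim\Hom_{O(2)}(\Sym^k\tau_2,\sigma),\\
 [\Theta(\sigma):Q]&=\dim\Hom_{O(2)}(\det,\sigma).
 \end{aligned}
\end{equation}

\begin{lemma}\label{lem:meets}
If $\tau$ occurs in $\sigma$, then a nonzero $H\times F$-map
$\varphi:\Pi\to\sigma\boxt\pi$ is nonzero on $\mathcal F[\tau]$.  In
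particular, every nonzero quotient of $\Theta(\sigma)$ shares a
$K_F$-type with $\mathcal F[\tau]$.
\end{lemma}

\begin{proof}
Composing $\varphi$ with a suitable functional on $\pi$ gives a nonzero,
hence surjective, $H$-map $\Pi\to\sigma$.  So $\varphi$ is nonzero on
$\Pi[\tau]=U(\f)\mathcal F[\tau]$.
\end{proof}

\begin{lemma}\label{lem:unique}
Suppose that $\kappa$ occurs once in $\Theta(\sigma)$ and occurs in each
of its nonzero quotients.  Then $\Theta(\sigma)$ has a unique irreducible
quotient, and $\kappa$ occurs in it once.
\end{lemma}

\begin{proof}
No proper submodule contains $\kappa$.  Neither does their sum, which is
therefore the unique maximal submodule.
\end{proof}

Call $\sigma$ \emph{exceptional} if it contains $\one$ and
$\Theta(\sigma)$ has a nonzero quotient in which $T_0$ does not occur.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\sigma$ contains $\det$.  By \eqref{eq:mult}, $Q$ occurs
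once in $\Theta(\sigma)$.  By Lemma~\ref{lem:meets} and
Corollary~\ref{cor:generators}, it occurs in every nonzero quotient.
Lemma~\ref{lem:unique} gives (2).

Suppose that $\sigma=D_{2k}$.  The weights of $\Sym^j\tau_2$ are
$2j,2j-4,\dots,-2j$.  By \eqref{eq:mult}, $\Theta(\sigma)$ contains
$T_k$ once and contains no $T_j$ with $j<k$.  By Lemma~\ref{lem:meets}
and Corollary~\ref{cor:generators}, every nonzero quotient contains some
$T_j$ with $j\leq k$, hence contains $T_k$.  This gives (3).

Suppose that $\sigma$ contains $\one$.  Then $T_0$ occurs once in
$\Theta(\sigma)$, so Lemma~\ref{lem:unique} applies with $\kappa=T_0$
unless $\sigma$ is exceptional.  Theorem~\ref{thm:fibre} below describes
the quotients of $\Theta(S^4(\C^2))$, and shows in particular that
$S^4(\C^2)$ is exceptional.  Theorem~\ref{thm:only} shows that there is
at most one exceptional module.  This gives (1).  Part (4) is
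Theorem~\ref{thm:discrete}.
\end{proof}

\section{The exceptional fibre}\label{sec:exceptional}

\subsection{The lift of \texorpdfstring{$S^4(\C^2)$}{S4(C2)}}
\label{sec:fibre}

Number the fundamental weights $\omega_i$ of $E_6$ and $E_7$ as in
Bourbaki, so that $\omega_4$ belongs to the branch node.  We use two
standard results.
\begin{enumerate}
\item[(a)] For both groups, the spherical minimal module is the
irreducible spherical module with infinitesimal character
$\rho-\omega_4$, and it is unitary \cite{Joseph,BK}.
\item[(b)] For a split semisimple group with Iwasawa decomposition
$N_0A_0K$ and a dominant real weight $\lambda$, the right derivatives of
the function $n\exp(Z)k\mapsto e^{(\rho-\lambda)(Z)}$ form an
irreducible module.  It is spherical, with infinitesimal character
$\lambda$.  This is the dual form of Kostant's theorem that the
spherical vector is cyclic in a principal series with dominant parameter
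\cite{Kostant}.
\end{enumerate}

The element $h=\operatorname{diag}(1,-1)$ of $\s$ is $2\omega_7^\vee$,
and $r=\omega_7^\vee(-1)$.  The eigenspaces of $h$ give
$\g=\overline\nfr\oplus\lfr\oplus\nfr$, and $r$ acts by $1$ on $\lfr$ and
by $-1$ on the other two summands.  Here $\lfr=\C h\oplus\g_6$, where
$\g_6$ is the Lie algebra of a subgroup $G_6=E_{6(6)}$ containing $F$.
Choose the Iwasawa decomposition of $G$ compatibly with the parabolic
subalgebra $\lfr\oplus\nfr$.

\begin{lemma}\label{lem:restriction}
There is a map $j:\Pi\to\Pi_6$ of Harish--Chandra modules for $G_6$ such
that
\[
 j(\nfr\Pi)=0,\qquad j(hv)=6j(v),\qquad j(rv)=j(v)\qquad(v\in\Pi).
\]
It maps $\Pi_{\leq n}$ onto $U_n(\g_6)v_6$, where $v_6$ is the spherical
vector of $\Pi_6$.
\end{lemma}

\begin{proof}
By (a) and (b), we may realize $\Pi$ as a space of functions on $G$,
with $v_0(n\exp(Z)k)=e^{\omega_4(Z)}$.  These functions are left
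invariant under $N_0$ and under $r$, and transform on the left under
$A_0$ by $\omega_4$.  Let $j$ be restriction to $G_6$.  The three
identities hold because $G_6$ normalizes $\nfr$ and commutes with $h$
and $r$, and because $\omega_4(h)=6$: the coefficient of the simple root
$\alpha_7$ in $\omega_4$ is $3$.

Since $\g=\nfr+\lfr+\kfr$, PBW and these identities give
$j(\Pi_{\leq n})=U_n(\g_6)j(v_0)$.  The weight $\omega_4$ of $E_7$
restricts to the weight $\omega_4$ of $E_6$.  So (a) and (b), applied to
$G_6$, show that $j(v_0)$ generates $\Pi_6$.
\end{proof}

\begin{lemma}\label{lem:E6}
The $F$-modules $\Pi_6^+$ and $\Pi_6^-$ are generated by a copy of $T_0$
and a copy of $T_1$, respectively.
\end{lemma}

\begin{proof}
Filter $\Pi_6$ by the spaces $U_n(\g_6)v_6$.  By
Lemma~\ref{lem:restriction}, $\gr j:R\to\gr\Pi_6$ is onto and kills
$hR$.  It also kills $XR$ whenever $X\in\pfr$ and $rX=-X$, since such an
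$X$ lies in $\nfr+\kfr$.  In the quotient of $\overline R$ by these
elements $X$ we have $Q=0$ and $A=C$.  Therefore $A^2=AC\subset Q^2=0$
there, by Proposition~\ref{prop:section}.  Thus $\gr\Pi_6/P\gr\Pi_6$
vanishes in degrees $\geq2$.  As in Corollary~\ref{cor:generators},
$\Pi_6$ is generated over $U(\f)$ by $v_6$ and $(\pfr\cap\g_6)v_6$.

The $r$-fixed part of $\pfr$ is $P\oplus T_0\oplus T_1$, with
$T_0=\C h$.  So $\pfr\cap\g_6=P\oplus T_1$, and $\iota$ acts by $-1$ on
the second summand.  It follows that $\Pi_6^+=U(\f)v_6$ and
$\Pi_6^-=U(\f)T_1v_6$.  Finally $\Pi_6^-\neq0$, since otherwise the
$\iota$-odd part of the simple algebra $\g_6$ would annihilate $\Pi_6$.
\end{proof}

\begin{theorem}\label{thm:fibre}
The $F$-modules $\Pi_6^\pm$ are irreducible, and their sum is the maximal
semisimple quotient of $\Theta(S^4(\C^2))$.  The first is spherical, and
the second has minimal $K_F$-type $T_1$.
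\end{theorem}

\begin{proof}
Write $S^4=S^4(\C^2)$.  Let $I$ be the principal series of $H$ obtained
by unnormalized induction from $\operatorname{diag}(s,1)\mapsto|s|^3$.
It lies in an exact sequence
\[
          0\longrightarrow D_6\longrightarrow I\longrightarrow S^4
           \longrightarrow0,
\]
and $S^4=\one\oplus\tau_2\oplus\tau_4$ under $O(2)$.  By \eqref{eq:mult},
each of $T_0,T_1$ occurs once in $\Theta(S^4)$, and neither occurs in
$\Theta(D_6)$.

Lemma~\ref{lem:restriction} and Frobenius reciprocity give an
$H\times F$-map $\Phi:\Pi\to I\boxt\Pi_6$ with $\Phi(v)(1)=j(v)$.
Composing with $I\to S^4$ and using \eqref{eq:adjunction}, we obtain a
map $\Theta(S^4)\to\Pi_6$.  Let $\pi$ be its cokernel.  The map
$\Pi\to I\boxt\pi$ induced by $\Phi$ takes values in $D_6\boxt\pi$.
Since $j$ is onto, $\pi$ is a quotient of $\Theta(D_6)$, and so contains
neither $T_0$ nor $T_1$.  By Lemma~\ref{lem:E6}, $\pi=0$.  Thus $\Pi_6$
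is a quotient of $\Theta(S^4)$, and each of $T_0,T_1$ occurs in $\Pi_6$
exactly once.

A proper submodule of $\Pi_6^\pm$ does not contain the generating type.
For the invariant inner product on $\Pi_6$ it is therefore orthogonal to
that type, hence to all of $\Pi_6^\pm$, and so it is zero.  This proves
irreducibility.

The kernel of $\Theta(S^4)\to\Pi_6$ contains neither $T_0$ nor $T_1$.
Every irreducible quotient of $\Theta(S^4)$ contains one of them, by
Lemma~\ref{lem:meets} and Corollary~\ref{cor:generators}.  So the kernel
cannot map onto an irreducible quotient, and hence maps to zero in each
of them.  This identifies the maximal semisimple quotient.

It remains to check minimality.  In the usual coordinates for $K_F$ we
have $2\rho_c=(6,4,2;2)$.  Apart from $T_1$, the types whose norm
$|\mu+2\rho_c|$ is at most that of $T_1$ are $T_0$, $Q$ and
$\one\boxt\Sym^2W$.  None occurs in $\Pi_6^-$: the only copy of $T_0$
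lies in $\Pi_6^+$, and the other two are excluded by \eqref{eq:mult} and
Proposition~\ref{prop:covariants}.
\end{proof}

\subsection{There is no other exceptional module}\label{sec:unique}

For $X\in\f=\operatorname{Der}J$ and $Y\in J_0$, put
\[
                     \Psi(X,Y)=\tr_J(X^4L_Y),
\]
where $L_Y$ is Jordan multiplication by $Y$.  This function is invariant
under $F(\C)$.  It is a classical covariant: up to a scalar, it is the
derivative at $X$, in the direction $L_Y$, of the quintic invariant of
$\mathfrak e_6$.

\begin{lemma}\label{lem:quartic}
The type $T_1$ occurs in the image of $\Sym^4P\to R_4$.
\end{lemma}

\begin{proof}
We first show that $\Psi(X,\cdot)\neq0$ when $X$ is the coroot of a short
root.  Let $E_1,E_2,E_3\in J$ be the diagonal idempotents.  Their
annihilator $\mathfrak{so}_8\subset\f$ acts on the off-diagonal spaces
$J_{23},J_{13},J_{12}$ by the vector and the two half-spin
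representations.  Short roots are conjugate, so we may take
$X=(2,0,0,0)\in\mathfrak{so}_8$.  Its nonzero eigenvalues on $J_{23}$ are
$\pm2$, once each, and its eight eigenvalues on $J_{13}$ are $\pm1$.  For
$Y=E_1-E_2$, the operator $L_Y$ acts on $J_{23},J_{13},J_{12}$ by
$-\frac12,\frac12,0$.  Hence
\[
             \Psi(X,Y)=-\tfrac12\cdot32+\tfrac12\cdot8\neq0.
\]

Identify $\pfr$ with its dual by the Killing form.  Then $R$ is the ring
of polynomial functions on the decomposable four-vectors, and $\Sym P$
maps to the functions pulled back by the projection $\pfr\to P$.  The
$B$-component of the decomposable vector
$\xi=(e_1+x)\wedge(f_1+y)\wedge e_2\wedge f_2$ is
\[
   e_1\wedge y\wedge e_2\wedge f_2+x\wedge f_1\wedge e_2\wedge f_2 .
\]
The two terms have opposite weights $\pm\alpha$ for the maximal torus of
$K_F$, and neither lies in $Q=(a\wedge V)\otimes W$.  So $\xi$ projects
to $X=X_\alpha+X_{-\alpha}\in P$, a sum of two nonzero root vectors of
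$\f$.  The root $\alpha$ is a weight of $V\otimes W\subset J_0$, hence
is short.  Inside the root $\SL_2(\C)$, the element $X$ is conjugate to a
nonzero multiple of $\alpha^\vee$.  Therefore $\Psi(X,\cdot)\neq0$ on
$J_0=T_1\oplus Q$.

The element $-1\in\mathrm{SU}(2)$ negates both $P$ and $Q$.  As $\Psi$ is
even in $X$ and linear in $Y$, the functional $\Psi(X,\cdot)$ vanishes on
$Q$.  So $Y\mapsto\Psi(\cdot,Y)$ is a $K_F$-map $T_1\to\Sym^4P$ whose
image does not vanish at $\xi$.
\end{proof}

\begin{theorem}\label{thm:only}
Up to isomorphism there is at most one exceptional $H$-module.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:covariants}, the $O(2)$-fixed vectors in
$M(T_1)$ are
\[
        \C[z_+z_-]\,t,\qquad t=z_-u_++r(z_-u_+)\in R_2 .
\]
The Casimir element $\Omega$ of $\s$ acts, in top degree, as a nonzero
multiple of $z_+z_-$.  So $t$ and $\Omega t$ form a basis of
$M(T_1)^{O(2)}\cap\Pi_{\leq4}$.  By Lemma~\ref{lem:quartic} and
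symmetrization, there is a highest vector $D\in U_4(\f)$ of type $T_1$
such that $Dv_0\notin\Pi_{\leq3}$.  Since $Dv_0$ is fixed by $O(2)$,
\begin{equation}\label{eq:linear}
            Dv_0=c_1\,\Omega t+c_0\,t,\qquad c_1\neq0,
\end{equation}
for constants $c_0,c_1$ that depend only on $D$.

Let $\sigma$ be exceptional, and let $\Omega$ act on it by $\chi$.  There
is a nonzero map $\varphi:\Pi\to\sigma\boxt\pi$ such that $T_0$ does not
occur in $\pi$.  It kills every $K_F$-fixed vector, in particular $v_0$.
By Lemma~\ref{lem:meets} it is nonzero on $\mathcal F[\one]$, so
Corollary~\ref{cor:generators} forces $\varphi(t)\neq0$.  Applying
$\varphi$ to \eqref{eq:linear} gives
\[
              0=D\varphi(v_0)=(c_1\chi+c_0)\,\varphi(t).
\]
Thus $\chi=-c_0/c_1$.  An irreducible $H$-module containing $\one$ is
determined by its Casimir eigenvalue, and the theorem follows.
\end{proof}

\section{Lifts of discrete series}\label{sec:discrete}

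We state the result of Frahm and Labriet for the split Albert algebra,
whose structure constants in their notation satisfy $rd/2=12$.  The
$F$-orbit of a primitive idempotent is a symmetric space of rank one.
For a compact Cartan subspace, its positive restricted roots are $\beta$
and $2\beta$, with multiplicities $8$ and $7$.  Let $\mathfrak q'$ be the
parabolic subalgebra of $\f$ that they define.  By
\cite[Theorems~A and~B(2)]{FL}, for each $k\geq1$ the unitary completion
of $\Pi$ has an irreducible $H\times F$-summand with Harish--Chandra
module
\[
               D_{2k}\boxt A_{\mathfrak q'}\bigl((2k-12)\beta\bigr).
\]

\begin{theorem}\label{thm:discrete}
For $k\geq1$, the irreducible quotient of $\Theta(D_{2k})$ is
$A_{\mathfrak q}((k-6)\varpi_2)$.
\end{theorem}

\begin{proof}
The compact Cartan subspace is spanned by an inner derivation of the
Euclidean subalgebra $T_0\oplus T_1$ of $J$, so it lies in
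$\mathfrak{sp}(3)$.  The multiplicities $8$ and $7$ show that it is the
line through the coroot of a short root of $\f$, and that $2\beta$ is
this root.  The short roots of $\f$ that vanish on the torus of
$\mathrm{SU}(2)$ are the Weyl conjugates of $\varpi_2$.  After
conjugation by $K_F$, therefore, $2\beta=\varpi_2$ and
$\mathfrak q'=\mathfrak q$.

The orthogonal projection onto the summand above commutes with
$H\times F$.  So it takes $\Pi$ to smooth, $O(2)\times K_F$-finite
vectors, and it is nonzero on the dense subspace $\Pi$.  By
\eqref{eq:adjunction}, the irreducible module
$A_{\mathfrak q}((k-6)\varpi_2)$ is a quotient of $\Theta(D_{2k})$.  It
is the only one, by Theorem~\ref{thm:main}(3).
\end{proof}

\end{document}
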